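\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, cite}
\numberwithin{equation}{section}
\usepackage{hyperref}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{prop}{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Inhomogeneous NLS]{Scattering for the non-radial inhomogeneous NLS by a monotonicity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Miao, Murphy, and Zheng \cite{MMZ} on scattering below the ground state for the $3d$ cubic inhomogeneous NLS. With a suitable explicit weight, the virial functional is bounded and monotone. This yields a global weighted space-time bound, and scattering then follows from the endpoint Strichartz estimate.
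\end{abstract}

\maketitle

\section{Introduction}

This note concerns the initial-value problem
\begin{equation}\label{inls}
\begin{cases}
(i\partial_t + \Delta) u + |x|^{-b} |u|^2 u=0, \\
u|_{t=0}=u_0\in H^1(\R^3),
\end{cases}
\end{equation}
with $0<b<1$. Its critical regularity is $s_c=\tfrac{1+b}{2}$, and its flow preserves
\[
M[u]=\int |u|^2\,dx\qtq{and} E[u] = \int \{\tfrac12 |\nabla u|^2 -\tfrac14 |x|^{-b}|u|^4\}\,dx.
\]
Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of
\[
\Delta Q - Q + |x|^{-b} Q^3 = 0.
\]
The following result is due to Farah and Guzm\'an \cite{FG} for radial data, and to Miao, Murphy, and Zheng \cite{MMZ} in general.

\begin{theorem}\label{T:MMZ} Let $0<b<\tfrac12$, and let $u_0\in H^1(\R^3)$ be any function with
\begin{equation}\label{below1}
E[u_0]^{s_c} M[u_0]^{1-s_c} < E[Q]^{s_c} M[Q]^{1-s_c}
\end{equation}
and
\begin{equation}\label{below2}
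\| \nabla u_0\|_{L^2}^{s_c}\|u_0\|_{L^2}^{1-s_c} < \| \nabla Q\|_{L^2}^{s_c}\|Q\|_{L^2}^{1-s_c}.
\end{equation}
Then the solution $u$ of \eqref{inls} exists for all time, and for some $u_\pm\in H^1$ we have
\[
\lim_{t\to\pm\infty}\|u(t) - e^{it\Delta}u_\pm\|_{H^1} = 0.
\]
\end{theorem}

Our aim is a simpler proof of this theorem. At no extra cost, the argument covers all $0<b<1$ (where scattering is also known, see \cite{CC}) and gives an explicit bound.

\begin{theorem}\label{T} Theorem~\ref{T:MMZ} holds for every $0<b<1$. Moreover, if $u_0$ is rescaled so that $M[u_0]=M[Q]$, then
\begin{equation}\label{bound}
\|u\|_{L_t^2W_x^{1,6}(\R\times\R^3)}\leq C(b)\,\bigl(E[Q]-E[u_0]\bigr)^{-\frac{1+b}{4b}}.
\end{equation}
\end{theorem}

The main ingredient is Proposition~\ref{P}, which asserts that solutions below the ground state satisfy
\begin{equation}\label{intro-mor}
\int_\R \|(1+|x|)^{-s_c}u(t)\|_{L^6}^2\,dt<\infty.
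\end{equation}
Since $|x|^{-b}$ is small at infinity, \eqref{intro-mor} controls the nonlinearity up to a term that can be absorbed into the left-hand side of the Strichartz estimate. Scattering follows at once.

Let us compare this with the existing proofs. Those in \cite{FG, MMZ, CFGM} use the method of Kenig and Merle \cite{KM}, and so require a profile decomposition, a stability theory, and the construction and exclusion of a minimal counterexample. The simplest earlier proof that we know of, and the closest to ours, is that of Murphy \cite{Murphy}. It adapts an argument of Dodson and Murphy \cite{DM}, and was extended to other parameters by Campos and Cardoso \cite{CC}. There, a truncated virial identity in the style of Ogawa and Tsutsumi \cite{OT} gives
\begin{equation}\label{old}
\int_0^T\int_{|x|\leq R}|x|^{-b}|u|^4\,dx\,dt\lesssim R+TR^{-b}.
\end{equation}
Because of the term $TR^{-b}$, one concludes only that the local mass tends to zero along a sequence of times. The larger part of the work lies in upgrading this to scattering by means of a criterion modeled on that of Tao \cite{Tao}. One propagates the smallness of the local mass over a long interval, splits the Duhamel integral into the recent and the distant past, treats the two parts by interpolation and the dispersive estimate, and finally invokes a small-data theorem.

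We choose the virial weight so that no term like $TR^{-b}$ arises. The computation is no longer than the one behind \eqref{old}, and it makes the scattering criterion and the small-data theory unnecessary. We use no compactness argument, no fractional derivatives, and only one Strichartz pair.

Several of the devices below come from earlier work. Applying the sharp Gagliardo--Nirenberg inequality to a localized solution is the approach of \cite{DM}. The use of the decay of $|x|^{-b}$ in place of radial symmetry is due to \cite{MMZ, Murphy}, and we estimate the nonlinearity in $L_t^2W_x^{1,6/5}$ via Hardy's inequality as in \cite{Murphy}. For a virial weight $a$, the substitution $v=\sqrt{a''}\,u$, the one-dimensional form of the identity \eqref{logconvex}, and the absorption of nonlinear terms into $\|\nabla v\|_{L^2}^2$ appear in the work of Kowalczyk, Martel, and Mu\~noz \cite{KMM} on small solutions of wave equations. Nakanishi and Schlag \cite{NS} use a virial weight with an algebraic tail in a similar way in their one-pass theorem for the radial cubic NLS. For the linear equation, \eqref{intro-mor} is a form of local smoothing (see e.g.\ \cite{CS}), and deducing scattering from a Morawetz bound is classical for defocusing equations \cite{LS}. What we add is the observation that for \eqref{inls} a single weight gives exact monotonicity for all data below the ground state, and that the resulting bound closes the Strichartz estimate directly.

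Section~\ref{S:notation} contains the standard results that we quote, together with three elementary lemmas. Section~\ref{S:Proof} deduces Theorem~\ref{T} from Proposition~\ref{P}, and Section~\ref{S:P} proves that proposition.

\section{Notation and preliminaries}\label{S:notation}

Throughout, $0<b<1$. Constants denoted by $C$, and those implicit in $\lesssim$, depend only on $b$. We put $r=|x|$ and $F(u)=r^{-b}|u|^2u$. Primes denote radial derivatives, subscripts $j,k$ denote partial derivatives, and repeated indices are summed. We use the Sobolev, Hardy, and Gagliardo--Nirenberg inequalities on $\R^3$ in the forms
\begin{equation}\label{basic}
\|f\|_{L^6}+\|r^{-1}f\|_{L^2}\lesssim\|\nabla f\|_{L^2}\qtq{and}\|f\|_{L^\infty}^2\lesssim\|f\|_{L^6}\|\nabla f\|_{L^6}.
\end{equation}

We quote three further results. The first is the endpoint Strichartz estimate \cite{KT}. For any interval $I\ni0$, with space-time norms over $I\times\R^3$,
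\begin{equation}\label{Str1}
\Bigl\|e^{it\Delta}f+i\int_0^te^{i(t-s)\Delta}G(s)\,ds\Bigr\|_{L_t^2W_x^{1,6}}\lesssim\|f\|_{H^1}+\|G\|_{L_t^2W_x^{1,6/5}},
\end{equation}
and for any interval $I$,
\begin{equation}\label{Str2}
\Bigl\|\int_Ie^{-is\Delta}G(s)\,ds\Bigr\|_{H^1}\lesssim\|G\|_{L_t^2W_x^{1,6/5}(I\times\R^3)}.
\end{equation}

The second is local well-posedness (see \cite{GS} and \cite[Corollary~1.5]{Guzman}). For each $u_0\in H^1$, problem \eqref{inls} has a unique maximal solution
\[
u\in C(I_{\max};H^1)\cap L^2_{\mathrm{loc}}(I_{\max};W^{1,6}).
\]
It conserves $M$ and $E$, and $I_{\max}=\R$ if $\|u(t)\|_{H^1}$ remains bounded. The word \emph{solution} will always refer to this class.

The third is the sharp Gagliardo--Nirenberg inequality \cite[Theorem~1.2]{Farah}. For $f\in H^1$,
\begin{equation}\label{GN}
(3+b)\int r^{-b}|f|^4\,dx\leq 4\Bigl(\frac{\|f\|_{L^2}}{\|Q\|_{L^2}}\Bigr)^{1-b}\Bigl(\frac{\|\nabla f\|_{L^2}}{\|\nabla Q\|_{L^2}}\Bigr)^{1+b}\|\nabla f\|_{L^2}^2,
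\end{equation}
with equality for $f=Q$. In particular, \eqref{below2} implies $E[u_0]\geq0$, so that \eqref{below1} is meaningful.

Our first lemma is the usual energy trapping (cf.\ \cite{Farah}).

\begin{lemma}[Trapping]\label{L:trap} Suppose $M[u_0]=M[Q]$, $E[u_0]<E[Q]$, and $\|\nabla u_0\|_{L^2}<\|\nabla Q\|_{L^2}$. Then the solution $u$ is global and
\begin{equation}\label{trap}
M[u]=M[Q],\qquad\sup_{t\in\R}\|\nabla u(t)\|_{L^2}\leq(1-2\delta)\|\nabla Q\|_{L^2}
\end{equation}
for some $\delta\in(0,\tfrac12]$ with $\delta^2\gtrsim E[Q]-E[u_0]$.
\end{lemma}

\begin{proof} Let $y(t)=\|\nabla u(t)\|_{L^2}/\|\nabla Q\|_{L^2}$ and $g(y)=\tfrac12y^2-\tfrac1{3+b}y^{3+b}$. By \eqref{GN} and the conservation laws,
\[
g(y(t))\leq\frac{E[u_0]}{\|\nabla Q\|_{L^2}^2}<\frac{E[Q]}{\|\nabla Q\|_{L^2}^2}=g(1).
\]
As $y$ is continuous and $y(0)<1$, we have $y(t)<1$ on $I_{\max}$, and hence $I_{\max}=\R$. Since $g$ is strictly increasing on $[0,1]$ and $g(0)=0$, we may define $\delta\in(0,\tfrac12]$ by $g(1-2\delta)=E[u_0]/\|\nabla Q\|_{L^2}^2$, and then $y(t)\leq1-2\delta$. Finally, the derivative of $g$ vanishes at $1$, so $g(1)-g(1-2\delta)\lesssim\delta^2$.
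\end{proof}

The next lemma is the only estimate on $F(u)$ that we need.

\begin{lemma}[Nonlinear estimate]\label{L:NL} For $f\in H^1\cap W^{1,6}$ and $0<\eps\leq1$,
\[
\|F(f)\|_{W^{1,6/5}}\lesssim\|f\|_{H^1}^2\Bigl\{(\eps^{1-b}+\eps^b)\|f\|_{W^{1,6}}+\eps^{-2}\|(1+r)^{-s_c}f\|_{L^6}\Bigr\}.
\]
\end{lemma}

\begin{proof} We have $|F(f)|+|\nabla F(f)|\lesssim r^{-b}|f|^2\,(|f|+|\nabla f|+r^{-1}|f|)$. Thus, by the inequalities of H\"older and Hardy,
\[
\|F(f)\|_{W^{1,6/5}}\lesssim\|r^{-b}f^2\|_{L^3}\|f\|_{H^1}.
\]
Considering the regions $r\leq\eps$, $r\geq\eps^{-1}$, and $\eps<r<\eps^{-1}$ in turn, we see that
\[
r^{-b}\leq r^{-b}\mathbf{1}_{\{r\leq\eps\}}+\eps^b+2\eps^{-2}(1+r)^{-s_c}.
\]
The first term on the right has $L^3$-norm $C\eps^{1-b}$. Therefore
\[
\|r^{-b}f^2\|_{L^3}\lesssim\eps^{1-b}\|f\|_{L^\infty}^2+\eps^b\|f\|_{L^6}^2+\eps^{-2}\|f\|_{L^6}\|(1+r)^{-s_c}f\|_{L^6},
\]
and the claim follows from \eqref{basic}.
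\end{proof}

Taking $\eps=1$ shows that $F(u)\in L^2_{\mathrm{loc}}(I_{\max};W^{1,6/5})$ for every solution $u$.

We finish with the standard virial identity. Our weight will not be smooth at the origin, so we include the proof.

\begin{lemma}[Virial identity]\label{L:virial} Let $a$ be real and radial, with $\nabla a\in W^{2,\infty}(\R^3)$. For any solution $u$, the function
\[
A(t)=2\Im\int\bar u\,\nabla u\cdot\nabla a\,dx
\]
is locally absolutely continuous, and for almost every $t$,
\begin{align}
\tfrac{d}{dt}A&=\int\bigl\{4a_{jk}\Re(\bar u_ju_k)+\nabla\Delta a\cdot\nabla|u|^2\bigr\}\,dx\label{V1}\\
&\quad-\int\bigl(\Delta a+b\tfrac{a'}{r}\bigr)r^{-b}|u|^4\,dx.\label{V2}
\end{align}
\end{lemma}

\begin{proof} If $(i\partial_t+\Delta)u=-F$ with $u$ and $F$ smooth in $x$, then
\[
\partial_t\,2\Im(\bar uu_j)=-4\partial_k\Re(\bar u_ju_k)+\partial_j\Delta|u|^2+2\Re(\bar uF_j-\bar Fu_j).
\]
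Apply this to spatial mollifications of $u$ and $F=F(u)$, multiply by $a_j$, and integrate over space and over a compact time interval. After integrating by parts, the first two terms on the right give \eqref{V1}. We may then remove the mollification, because $u\in C_tH_x^1\cap L_t^2W_x^{1,6}$ and $F\in L_t^2W_x^{1,6/5}$ on this interval. Finally,
\[
2\Re(\bar u\nabla F-\bar F\nabla u)=2|u|^2\nabla(r^{-b}|u|^2)=\nabla(r^{-b}|u|^4)+|u|^4\nabla(r^{-b}).
\]
Since $r^{-b}|u|^4=\bar uF\in W^{1,1}$ for almost every $t$, one more integration by parts gives \eqref{V2}.
\end{proof}

\section{The proof of Theorem~\ref{T}}\label{S:Proof}

We now state the main estimate and show how it implies the theorem.

\begin{proposition}[Global Morawetz estimate]\label{P} If $u$ is a global solution of \eqref{inls} satisfying \eqref{trap} for some $\delta\in(0,\tfrac12]$, then
\[
\int_\R\|(1+r)^{-s_c}u(t)\|_{L^6}^2\,dt\lesssim\delta^{-\frac{1+b}{b}}.
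\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T}] We may assume $u_0\neq0$. The scaling
\[
u(t,x)\mapsto\lambda^{\frac{2-b}{2}}u(\lambda^2t,\lambda x)
\]
preserves the equation, the conditions \eqref{below1} and \eqref{below2}, and the property of scattering, while it multiplies the mass by $\lambda^{-1-b}$. We may therefore assume $M[u_0]=M[Q]$. By Lemma~\ref{L:trap}, $u$ is global and satisfies \eqref{trap}. In particular, $\|u\|_{L_t^\infty H_x^1}\lesssim1$.

For $T>0$, let $X_T=\|u\|_{L_t^2W_x^{1,6}([-T,T]\times\R^3)}$, which is finite by the local theory. Duhamel's formula, \eqref{Str1}, Lemma~\ref{L:NL}, and Proposition~\ref{P} give
\[
X_T\leq C+C(\eps^{1-b}+\eps^b)X_T+C\eps^{-2}\delta^{-\frac{1+b}{2b}}.
\]
Fix $\eps=\eps(b)$ so that $C(\eps^{1-b}+\eps^b)\leq\tfrac12$. Then $X_T\lesssim\delta^{-\frac{1+b}{2b}}$ uniformly in $T$. As $\delta^2\gtrsim E[Q]-E[u_0]$, this proves \eqref{bound}.

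By \eqref{bound} and Lemma~\ref{L:NL} with $\eps=1$, we now have $F(u)\in L_t^2W_x^{1,6/5}(\R\times\R^3)$. Hence, by \eqref{Str2},
\[
\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_{H^1}\lesssim\|F(u)\|_{L_t^2W_x^{1,6/5}([t_1,t_2]\times\R^3)}\to0
\]
as $t_1,t_2\to\infty$ or $t_1,t_2\to-\infty$. Thus $e^{-it\Delta}u(t)$ has limits $u_\pm$ in $H^1$ as $t\to\pm\infty$, which is the desired conclusion.
\end{proof}

\section{Proof of Proposition~\ref{P}}\label{S:P}

For the reader's convenience, we repeat the statement.

\begin{prop} If $u$ is a global solution of \eqref{inls} satisfying \eqref{trap} for some $\delta\in(0,\tfrac12]$, then
\[
\int_\R\|(1+r)^{-s_c}u(t)\|_{L^6}^2\,dt\lesssim\delta^{-\frac{1+b}{b}}.
\]
\end{prop}

\begin{proof} Let $R=(K/\delta)^{1/b}$, where $K=K(b)\geq1$ is a large constant to be fixed below. Note that $R\geq K/\delta\geq1$. We set
\[
w=\bigl(1+\tfrac rR\bigr)^{-\frac{1+b}{2}}\qtq{and}v=wu,
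\]
and we define a radial weight $a$ by $a(0)=0$ and
\[
a'(r)=\int_0^rw(\rho)^2\,d\rho=\tfrac Rb\Bigl[1-\bigl(1+\tfrac rR\bigr)^{-b}\Bigr].
\]
Since $w$ is decreasing and $w(0)=1$, we have
\begin{equation}\label{weight}
a''=w^2\leq\tfrac{a'}{r}\leq\min\bigl\{1,\tfrac{R}{br}\bigr\}.
\end{equation}
Near the origin, $a-\tfrac12r^2$ is $r^3$ times a smooth function of $r$. From this and the formula for $a'$ we see that $\nabla a\in W^{2,\infty}$, so Lemma~\ref{L:virial} applies. We will show that
\begin{equation}\label{mono}
\tfrac{d}{dt}A\geq\delta\|\nabla v\|_{L^2}^2.
\end{equation}

\begin{remark} The weight is chosen to meet three requirements. For $A$ to be bounded, $w^2$ must be integrable in $r$. For the nonlinear error to be absorbed by $\|\nabla v\|_{L^2}^2$, we want $w^2$ to decay no faster than $r^{-b}a'/r$, that is, than $r^{-1-b}$. These two conditions are compatible because $b>0$. Lastly, the terms of order zero in the linear part have the right sign when $\log w$ is convex in $r$. This is why we use $1+r/R$ rather than a smooth substitute.
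\end{remark}

We begin with the linear terms, for which we claim that
\begin{equation}\label{ONE}
\int\bigl\{4a_{jk}\Re(\bar u_ju_k)+\nabla\Delta a\cdot\nabla|u|^2\bigr\}\,dx\geq4\|\nabla v\|_{L^2}^2.
\end{equation}

\begin{proof}[Proof of \eqref{ONE}] The eigenvalues of the Hessian of $a$ are $a''$ and $a'/r$, so \eqref{weight} gives $a_{jk}\Re(\bar u_ju_k)\geq w^2|\nabla u|^2$. Integration by parts yields
\begin{align*}
\int w^2|\nabla u|^2\,dx&=\int\bigl\{|\nabla v|^2+w\Delta w\,|u|^2\bigr\}\,dx,\\
\int\nabla\Delta a\cdot\nabla|u|^2\,dx&=-\int\Delta^2a\,|u|^2\,dx.
\end{align*}
There is no contribution from the origin, since $\nabla w$ and $\nabla\Delta a$ are bounded. The integrals converge by Hardy's inequality, since $\Delta w$ and $\Delta^2a$ are $O(r^{-1})$. It remains to check that $4w\Delta w\geq\Delta^2a$. For radial functions on $\R^3$,
\begin{align*}
4w\Delta w&=4ww''+\tfrac8rww',\\
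\Delta^2a&=a''''+\tfrac4ra'''=2ww''+2(w')^2+\tfrac8rww',
\end{align*}
where we used $a''=w^2$. Subtracting, we obtain
\begin{equation}\label{logconvex}
4w\Delta w-\Delta^2a=2w^2(\log w)''=\frac{(1+b)w^2}{(R+r)^2}\geq0.
\end{equation}
This proves \eqref{ONE}.
\end{proof}

For the nonlinear term, we claim that if $K$ is large enough, then
\begin{equation}\label{TWO}
\int\bigl(\Delta a+b\tfrac{a'}{r}\bigr)r^{-b}|u|^4\,dx\leq\bigl\{4(1-\delta)+CR^{-b}\bigr\}\|\nabla v\|_{L^2}^2,
\end{equation}
with $C$ independent of $K$.

\begin{proof}[Proof of \eqref{TWO}] By \eqref{weight}, we have $\Delta a+b\tfrac{a'}r=a''+(2+b)\tfrac{a'}r\leq(3+b)\tfrac{a'}r$. Moreover,
\[
\tfrac{a'}{r}\leq w^4+C\bigl(\tfrac rR\bigr)^bw^2.
\]
Indeed, for $r\leq R$ we have $\tfrac{a'}r-w^4\leq1-w^4\leq4\tfrac rR$ and $w^2\geq\tfrac14$. For $r\geq R$ we have $\tfrac{a'}r\leq\tfrac R{br}$ and $w^2\geq\tfrac14(\tfrac Rr)^{1+b}$. Consequently, the left-hand side of \eqref{TWO} is at most
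\[
(3+b)\int r^{-b}|v|^4\,dx+CR^{-b}\int|v|^2|u|^2\,dx.
\]

As $w\leq1$ and $|\nabla w|\leq R^{-1}\leq\delta/K$, the hypothesis \eqref{trap} gives $\|v\|_{L^2}\leq\|Q\|_{L^2}$ and
\[
\|\nabla v\|_{L^2}\leq(1-2\delta)\|\nabla Q\|_{L^2}+\tfrac{\delta}{K}\|Q\|_{L^2}\leq(1-\delta)\|\nabla Q\|_{L^2},
\]
provided $K\geq\|Q\|_{L^2}/\|\nabla Q\|_{L^2}$. Thus \eqref{GN} implies
\[
(3+b)\int r^{-b}|v|^4\,dx\leq4(1-\delta)\|\nabla v\|_{L^2}^2.
\]
For the other term, H\"older's inequality, Sobolev embedding, and \eqref{trap} give
\[
\int|v|^2|u|^2\,dx\leq\|v\|_{L^6}^2\|u\|_{L^3}^2\lesssim\|\nabla v\|_{L^2}^2.
\]
This proves \eqref{TWO}.
\end{proof}

Inserting \eqref{ONE} and \eqref{TWO} into Lemma~\ref{L:virial} and recalling that $R^{-b}=\delta/K$, we find
\[
\tfrac{d}{dt}A\geq\bigl(4-\tfrac CK\bigr)\delta\,\|\nabla v\|_{L^2}^2.
\]
Fixing $K=K(b)$ large, we obtain \eqref{mono}. On the other hand, $|\nabla a|\leq R/b$, so $|A(t)|\lesssim R$ for all $t$ by \eqref{trap}. Since $(1+r)^{-s_c}\leq w$, Sobolev embedding and \eqref{mono} now yield
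\[
\int_\R\|(1+r)^{-s_c}u(t)\|_{L^6}^2\,dt\lesssim\int_\R\|\nabla v(t)\|_{L^2}^2\,dt\lesssim\frac R\delta\lesssim\delta^{-\frac{1+b}{b}},
\]
as required.
\end{proof}

\end{document}
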